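\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\R{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\Sph{\mathbb{S}}
\def\RP{\mathbb{R}P}
\def\CP{\mathbb{C}P}
\def\A{\mathcal{A}}
\def\Cf{\mathcal{C}}
\def\DD{\mathcal{D}}
\def\id{\mathrm{id}}
\def\Sq{\mathrm{Sq}}
\def\St{\mathrm{St}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\newcommand{\xra}[1]{\xrightarrow{~#1~}}

\newenvironment{prf}{\par\noindent\textbf{Proof.\enspace}\ignorespaces}{~$\square$\par\medskip}
\newenvironment{sclaim}{\medskip\par\noindent\textit{Claim.\enspace}\begin{em}\ignorespaces}{\end{em}\par}
\newenvironment{sprf}{\medskip\par\noindent\textit{Proof.\enspace}\ignorespaces}{~$\diamond$\par\medskip}
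\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{crly}[thm]{Corollary}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Roman{main}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{An Atiyah--Wall sequence for braid groups and\\the exact exponent of the stable Hurewicz homomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Serre, every integral homology class has a non-zero multiple which is represented by a stably parallelisable manifold. We determine the least multiplier that works for all $n$-dimensional classes: it is $2\lfloor n/2\rfloor!$ if $n\equiv5,6,7$ modulo $8$ and $\lfloor n/2\rfloor!$ otherwise. This closes the gap between the bounds of Mathew and Rozhdestvenskii. It also gives the optimal exponent for the kernel of the Hurewicz homomorphism of infinite loop spaces. The main tool at the prime $2$ is an Atiyah--Wall sequence, in the form used by Csépai for singular maps, applied to the discriminant of plane configurations.
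\end{abstract}

\noindent{\small\textbf{Keywords.} framed bordism; Hurewicz homomorphism; exact sequences; braid groups}

\setcounter{part}{-1}
\part{Introduction}

\section{Earlier results}

The image of the stable Hurewicz homomorphism
$$h\colon\pi_n^s(X)\to H_n(X;\Z)\qquad(n\ge1)$$
consists of the classes $f_*[M]$ where $f\colon M^n\to X$ is a map of a closed stably parallelisable manifold. Serre \cite{serre} proved that $h$ is a rational isomorphism. Since the positive stable stems are finite, there is a least positive integer $\kappa(n)$ which annihilates the cokernel of $h$ for every space $X$. The problem we consider is to find $\kappa(n)$.

Universal exponents for Hurewicz homomorphisms of spectra and infinite loop spaces were given by Arlettaz \cite{arl} and Beilinson \cite{bei}, and then much improved by Mathew \cite{mat}. The number $\kappa(n)$ is studied under the name $k_e(n)$ by Rozhdestvenskii \cite[section 1]{roz}. Combining his lower bound for stably complex manifolds with Mathew's theorem, he obtains
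\begin{equation}\label{old}
\nu_p\Bigl(\Bigl\lfloor\frac{n-1}2\Bigr\rfloor!\Bigr)\le\nu_p(\kappa(n))\le\Bigl\lfloor\frac{n+1}{2(p-1)}\Bigr\rfloor+3
\end{equation}
where $\nu_p$ is the $p$-adic valuation. The classical example of complex projective spaces raises the left-hand side to $\nu_p(\lfloor n/2\rfloor!)$. These bounds are asymptotically equivalent, but their difference is unbounded for every $p$.

Our approach comes from cobordism theory. Wall \cite{wall} and Atiyah \cite{ati} related oriented manifolds to manifolds whose first Stiefel--Whitney class is lifted to an integer class. Csépai \cite{cs} extended their exact sequence to maps with prescribed singularities. He regards the integer class as a fibration of the classifying space over the circle and cuts the Thom spectrum along a fibre. The boundary map of the resulting cofibration is no longer the multiplication by $2$: it has the form $\id+\iota$, where $\iota$ comes from the monodromy. We shall use this cofibration for normal structures given by braid groups. There the unoriented theory is known to represent all mod $2$ homology classes in a range, and the cofibration carries this information over to integer classes.

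\section{The main theorems}

\begin{main}\label{t1}
For all $n\ge1$ we have
$$\kappa(n)=\begin{cases}
\lfloor n/2\rfloor!,&\text{if }n\equiv0,1,2,3,4~(8)\\
2\cdot\lfloor n/2\rfloor!,&\text{if }n\equiv5,6,7~(8).
\end{cases}$$
\end{main}

\begin{main}\label{t2}
For all $n\ge1$ the least positive integer which annihilates the kernel of the Hurewicz homomorphism $\pi_n(Y)\to H_n(Y;\Z)$ for every connected infinite loop space $Y$ is $\kappa(n+1)$.
\end{main}

The first few values are
\begin{center}\begin{tabular}{c||c|c|c|c|c|c|c|c|c|c|c|c|c}
$n$&1&2&3&4&5&6&7&8&9&10&11&12&13\\\hline
$\kappa(n)$&1&1&1&2&4&12&12&24&24&120&120&720&1440
\end{tabular}\end{center}

The upper bound in theorem \ref{t1} is proved at odd primes in part \ref{p1} and at the prime $2$ in part \ref{p2}. In part \ref{p3} we show that it is attained and deduce theorem \ref{t2}.

In parts \ref{p1} and \ref{p2} a prime $p$ is fixed, $\Z_p$ denotes the $p$-adic integers, and all spectra (including the sphere spectrum $\Sph$) are $p$-completed. Spaces are connected pointed CW complexes of finite type; this is no restriction, as every homology class is carried by a finite complex. We use the same letter for a space and its suspension spectrum. (Co)homology has coefficients in $\F_p$ unless otherwise indicated, and it is reduced when a space is regarded as a spectrum. The Spanier--Whitehead dual is denoted by $D$, the mod $p$ Bockstein by $\beta$ and the integral one by $\tilde\beta$.

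\begin{defi}
An \textit{oriented spectrum} is a connective spectrum $U$ with a map $u\colon U\to H\Z_p$ that is an isomorphism on $\pi_0$. A map $f\colon U\to U'$ of oriented spectra has \textit{degree} $d$ if $u'\circ f=du$. A class $z\in H_n(X;\Z_p)$ \textit{lifts to $U$} if it is in the image of $u_*\colon\pi_n(U\wedge X)\to H_n(X;\Z_p)$.
\end{defi}

\begin{rmk}\label{plan}
If $z$ lifts to $U$ and there is a map $U\to\Sph$ of degree $d$, then $dz$ lifts to $\Sph$. So if all $n$-dimensional classes lift to $U$, then $\nu_p(\kappa(n))\le\nu_p(d)$.
\end{rmk}

\begin{rmk}
The spectra $U$ we use are integral Brown--Gitler spectra. Such spectra were constructed in \cite{shi}, \cite{gjm} and \cite{cdgm}; the last of these papers also passes to the fibre of a map to the circle, for the filtration of $\Omega^2S^3$. At odd primes we quote these results, and our argument is a short combination of known theorems. At the prime $2$ that argument loses a factor of about $2^{n/4}$. To avoid the loss we need a model with suitable finite coverings, and the Atiyah--Wall sequence for braid groups provides one. Transfers of such coverings were used for mod $2$ Brown--Gitler spectra by Kuhn \cite{kuhn}.
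\end{rmk}

\part{The odd primes}\label{p1}

\section{Brown--Gitler spectra}

In this section $p$ is any prime. Let $\A$ be the Steenrod algebra; for $p=2$ put $P^i:=\Sq^{2i}$ and $\beta:=\Sq^1$. We turn right $\A$-modules into left ones by the antipode and define
$$G(n):=\A/\{\beta^\epsilon P^i\mid2pi+2\epsilon>n\}\A\quad\text{and}\quad G_k:=\A/\{\beta,P^i\mid i>k\}\A.$$
A basis of $G(n)$ is given by the admissible monomials $\beta^\epsilon P^i\cdots$ with $2pi+2\epsilon\le n$, and a basis of $G_k$ by those with $\epsilon=0$ and $i\le k$. These bases and the Adem relations give the standard exact sequences
\begin{gather}
0\to\Sigma G_k\xra{\beta\cdot}G(2pk+2)\to G_k\to0,\label{s1}\\
0\to\Sigma^{2(p-1)k}G(2k+1)\xra{P^k\cdot}G_k\to G_{k-1}\to0.\label{s2}
\end{gather}
Let $J(n)$ be the injective unstable module for which $\Hom_\A(H,J(n))$ is the dual of $H^n$ for all unstable modules $H$. For a finite spectrum $Z$ we have $H^*Z\cong J(n)$ precisely if $H^*\Sigma^nDZ\cong G(n)$.

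We collect the facts we need about the duals of the spectra of Brown and Gitler \cite{bg}. For (i) and (ii) see Hunter and Kuhn \cite{hk}; (iii) is due to Goerss, Lannes and Morel \cite{glm}. A spectrum is called \textit{spacelike} if it is a retract of a suspension spectrum.

\begin{thm}\label{bg}
For all $n\ge2$ there is a finite $p$-torsion spectrum $T(n)$ with $H^*T(n)\cong J(n)$ and with the following properties.
\begin{itemize}
\item[(i)] $T(n)$ is spacelike, and for any space $X$ each element of $H_n(X)$ is the image of the top class under a stable map $T(n)\to X$.
\item[(ii)] If $Z$ is a finite spectrum with $H^*Z\cong J(n)$ which has a map to a spacelike spectrum that is onto in cohomology, then $Z\simeq T(n)$. In particular $T(2k+1)\simeq\Sigma T(2k)$.
\item[(iii)] For all spectra $E$ there is a natural isomorphism $[T(2k),E]\cong\DD_{2k}H_*(\Omega_0^\infty E)$, where $\DD_*$ is the graded Dieudonné module of a Hopf algebra.
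\end{itemize}
\end{thm}

Recall that $\DD_*H$ has natural operators $F$ and $V$ with $FV=p$. They multiply and divide the degree by $p$ respectively, and $V$ is zero in degrees prime to $p$. For $p=2$ the operator $F$ is injective if $H$ is a polynomial algebra, and for odd $k$ the group $\DD_kH$ is the space of indecomposables of degree $k$.

\begin{defi}\label{sys}
An \textit{integral Brown--Gitler system} is a sequence $\Sph=U_0\to U_1\to\ldots$ of degree-$1$ maps of finite oriented spectra such that
\begin{itemize}
\item[(a)] $u^*$ identifies $H^*U_k$ with $G_k$,
\item[(b)] for any space $X$ and $n\le2p(k+1)-1$ every class in $H_n(X;\Z_p)$ lifts to $U_k$.
\end{itemize}
\end{defi}

Note that (b) then holds for spacelike spectra as well.

\begin{thm}[\cite{cdgm}, see also \cite{gjm}]\label{exist}
An integral Brown--Gitler system exists for every odd prime.
\end{thm}

\section{The upper bound at odd primes}

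\begin{prop}\label{cof}
For any prime $p$, any integral Brown--Gitler system and $k\ge1$ the cofibre $C_k$ of $U_{k-1}\to U_k$ is equivalent to $\Sigma^{2pk}DT(2k)$.
\end{prop}

\begin{prf}
By (\ref{s2}) the spectrum $Z:=\Sigma^{2pk+1}DC_k$ has cohomology $J(2k+1)$, and the map $Z\to\Sigma^{2pk+1}DU_k$ is onto in cohomology.

Since $T(2pk+2)$ is spacelike, the integral Bockstein of its top class lifts to $U_k$. We can view the lift as a map $\Sigma^{2pk+1}DT(2pk+2)\to U_k$. In cohomology this is, up to a unit, the monomorphism in (\ref{s1}). Hence the dual map $\Sigma^{2pk+1}DU_k\to T(2pk+2)$ is onto in cohomology. Theorem \ref{bg}(ii), applied to the composition of the two maps, gives $Z\simeq T(2k+1)\simeq\Sigma T(2k)$.
\end{prf}

\begin{crly}\label{odd}
If $p$ is odd, then $\nu_p(\kappa(n))\le\nu_p(\lfloor n/2\rfloor!)$.
\end{crly}

\begin{prf}
Put $s:=\nu_p(k)$. On any group $\DD_{2k}H$ we have $p^{s+1}=F^{s+1}V^{s+1}=0$. Thus by theorem \ref{bg}(iii) the identity of $T(2k)$ is annihilated by $pk$, and so is the identity of $C_k$. It follows that $pk\cdot\id_{U_k}$ factors through a map $U_k\to U_{k-1}$, which has degree $pk$. Composing these maps we get a map $U_k\to\Sph$ of degree $p^kk!$. For $k=\lfloor n/2p\rfloor$ this number has the same valuation as $\lfloor n/2\rfloor!$, and remark \ref{plan} applies.
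\end{prf}

\part{The prime 2}\label{p2}

\section{An Atiyah--Wall sequence}

Throughout this part $p=2$. The Thom spectrum of a virtual bundle $\xi$ is denoted by $T\xi$. A \textit{Wall structure} on $\xi$ is a map from the base to the circle which represents an integer lift of $w_1(\xi)$.

For $r\ge2$ let $\Cf_r$ be the space of $r$-element subsets of $\CC$. It classifies the braid group on $r$ strands and has the homotopy type of an $(r-1)$-dimensional complex. Let $\rho_r$ be the bundle over $\Cf_r$ given by the permutation representation, minus the trivial bundle of rank $r$, and put $M_r:=T\rho_r$. The theorem of Brown and Peterson \cite{bp} says that
\begin{equation}\label{bp}
M_r\simeq\Sigma^rDT(r).
\end{equation}

The discriminant $\Cf_r\to\CC\setminus\{0\}$ is a fibre bundle. It maps each standard generator of the braid group to $1\in\Z$, so it is a Wall structure on $\rho_r$. Its fibre $\Phi_r$ is a connected affine variety, hence homotopy equivalent to a finite complex. The restriction of $\rho_r$ to $\Phi_r$ is orientable, so $W_r:=T(\rho_r|_{\Phi_r})$ is a finite oriented spectrum. The following is the counterpart of the first cofibration in \cite{cs}.

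\begin{lemma}\label{aw}
There is a cofibration
$$W_r\xra{\varphi}W_r\to M_r$$
with $\varphi=\id+\iota$, where $\iota$ has degree $1$. Adding strands gives degree-$1$ maps $W_r\to W_{r+1}$ that commute with $\varphi$.
\end{lemma}

\begin{prf}
Replace $\Cf_r$ by the preimage of the unit circle. The Thom spectrum over the complement of a fibre is $W_r$. The fibre has trivial normal bundle, so the quotient of $M_r$ by this spectrum is $\Sigma W_r$. The boundary map is the difference of the two ways of pushing the fibre into its complement, that is, $\id-\mu$ for the monodromy $\mu$. Going once around the circle reverses the orientation of $\rho_r$, hence $\iota:=-\mu$ has degree $1$.

We can also view $\Phi_r$ as the infinite cyclic covering of $\Cf_r$ and $\mu$ as the deck transformation. The inclusions of braid groups respect these coverings and the bundles $\rho_r$, which proves the last statement.
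\end{prf}

The ring $[W_r,W_r]$ is finitely generated as a $\Z_2$-module. Hence the powers $\varphi^{j!}$ converge to an idempotent, which splits $W_r$ into two summands. On the first one $\varphi$ is topologically nilpotent (its powers tend to $0$), and on the second one it is invertible. The second summand contributes nothing to the cofibre of $\varphi$, and the first one carries $\pi_0$, where $\varphi=2$.

\begin{defi}
Let $U_k$ be the summand of $W_{4k+2}$ on which $\varphi$ is topologically nilpotent.
\end{defi}

We get degree-$1$ maps $\Sph=U_0\to U_1\to\ldots$ from lemma \ref{aw}. Fix $k$ and write $U:=U_k$ and $M:=M_{4k+2}$. Since $u\circ\varphi=2u$, there is a map of cofibrations
\begin{equation}\label{diag}
\begin{array}{ccccccc}
U&\xra{\varphi}&U&\xra{j}&M&\xra{\partial}&\Sigma U\\
\downarrow&&\downarrow&&\downarrow&&\downarrow\\
H\Z_2&\xra{2}&H\Z_2&\longrightarrow&H\F_2&\xra{\tilde\beta}&\Sigma H\Z_2
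\end{array}
\end{equation}
whose third vertical arrow is the Thom class. Put $b:=\Sigma j\circ\partial\colon M\to\Sigma M$. Then $b^2=0$ and $b$ covers $\beta$.

\begin{prop}\label{coh}
The map $u^*$ identifies $H^*U_k$ with $G_k$.
\end{prop}

\begin{prf}
By (\ref{bp}) we have $H^*M=G(4k+2)$, and $b^*$ is the left multiplication by $\beta$. By (\ref{s1}) its kernel equals its image. Consider the exact couple obtained by applying $H^*$ to the top row of (\ref{diag}). Its derived couple shows that $\varphi^*$ is bijective on its own image. As $\varphi^*$ is nilpotent, it is zero. So $j^*$ identifies $H^*U$ with the cokernel of $b^*$, which is $G_k$.
\end{prf}

\section{Lifting integer classes}

By (\ref{bp}) and theorem \ref{bg} we have $M\simeq\Sigma^{4k+3}DT(4k+3)$, and for any space $X$
\begin{equation}\label{mod2}
\pi_i(M\wedge X)\to H_i(X)\quad\text{is onto for }i\le4k+3.
\end{equation}
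The source is a finite group, and the kernel consists of the elements of positive Adams filtration. To pass from $M$ to $U$ we have to understand $b$ on this kernel.

Put $X_s:=X\wedge(\RP^\infty)^s_+$, and let $t_s\colon X_s\to X$ be the stable map given by the $s$'th smash power of the transfer $\RP^\infty_+\to\Sph$ of the double covering. In the Adams spectral sequence $t_s$ is represented by a class $e_s\in\Ext^s_\A(\Sigma^{-s}H^*X,H^*X_s)$, obtained from the $s$'th tensor power of the extension
$$0\to\F_2[a]\to a^{-1}\F_2[a]\to\Sigma^{-1}\F_2\to0.$$

The \textit{Singer construction} $R_s\subset H^*X_s$ is the free module over the Dickson algebra $\F_2[q_0,\ldots,q_{s-1}]$ (with $\deg q_i=2^s-2^i$) on the classes $\St_s(x)$, where $x$ runs over a homogeneous basis of $H^*X$. Here $\St_1(x)=\sum_ia^{\deg x-i}\Sq^ix$, and $\St_s$ is its $s$-fold iterate, so $\deg\St_s(x)=2^s\deg x$.

Lannes and Zarati \cite{lz} proved that $e_s$ maps the value of the $s$'th derived functor of destabilisation on $\Sigma^{1-s}H^*X$ isomorphically onto $\Sigma R_s$. As $J(n+1)$ is injective among unstable modules, this can be restated as follows.

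\begin{thm}[\cite{lz}]\label{lz}
For all $n$ and $s$ the Yoneda product with $e_s$
$$H_n(X_s)=\Hom_\A(\Sigma H^*X_s,J(n+1))\to\Ext_\A^s(\Sigma^{1-s}H^*X,J(n+1))$$
is onto, and its kernel is the annihilator of the degree-$n$ part $R_s^n$ of $R_s$.
\end{thm}

\begin{lemma}\label{lead}
Let $i\le4k+2$ and let $x\in\pi_i(M\wedge X)$ have Adams filtration $s\ge1$ and satisfy $bx=0$. Then there is a class $w\in H_{i+1}(X_s)$ such that for every lift $y\in\pi_i(M\wedge X_s)$ of $\beta w$ the element $x-t_sy$ has Adams filtration greater than $s$.
\end{lemma}

\begin{prf}
By suspending $X$ we may assume $i=4k+2$.

\begin{sclaim}
For $s\ge1$ the homology of $R_s$ with respect to $\Sq^1$ lies in degrees divisible by $4$.
\end{sclaim}

\begin{sprf}
We have $\Sq^1(a^c\St_1(v))=(c+\deg v)a^{c+1}\St_1(v)$. So for $s=1$ the homology is spanned by the classes $\St_1(v)$ with $\deg v$ even. For $s\ge2$ the same formula gives $\Sq^1\St_s(v)=0$. Moreover $\Sq^1q_1=q_0$, and $\Sq^1$ vanishes on the other Dickson generators. Thus the homology is generated by the $\St_s(v)$ over $\F_2[q_1^2,q_2,\ldots,q_{s-1}]$.
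\end{sprf}

Let $E^s_m$ be the part of filtration $s$ and stem $m$ on the second page of the Adams spectral sequence of $M\wedge X$. For $m\le4k+3$ the corresponding group of filtration $0$ for $M\wedge X_s$ is $H_m(X_s)$. So we have maps $e_s\colon H_m(X_s)\to E^s_m$ with $be_s=e_s\beta$. Their images consist of permanent cycles, by (\ref{mod2}) and the existence of $t_s$.

By theorem \ref{lz} the map $e_s$ is onto for $m=4k+2$, and its kernel is the annihilator of $R_s^m$. The same is true for $m=4k+1$ and $s\ge1$. Indeed, the Singer construction of $\Sigma X$ is $\Sigma q_0R_s$, and all elements of odd degree in $R_s$ are divisible by $q_0$. The surjectivity for $m=4k+2$ holds in every filtration, so no non-zero differential arrives in the stem $4k+1$.

Now let $x$ be represented by $e_sv\in E^s_{4k+2}$. From $bx=0$ we get $e_s\beta v=0$ already on the second page. Thus $v$ annihilates $\Sq^1R_s^{4k+1}$, which by the claim is $R_s^{4k+2}\cap\ker\Sq^1$. Hence $v=v'+\beta w$, where $v'$ annihilates $R_s^{4k+2}$. So $e_sv=e_s\beta w$, and this element also represents $t_sy$.
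\end{prf}

\begin{thm}\label{lift}
The spectra $U_k$ form an integral Brown--Gitler system. Moreover, for $i\le4k+2$ the kernel of $\pi_i(U_k\wedge X)\to H_i(X;\Z_2)$ is mapped injectively to $\pi_i(M_{4k+2}\wedge X)$.
\end{thm}

\begin{prf}
Let $\bar U$ and $\bar M$ be the fibres of $U\to H\Z_2$ and $M\to H\F_2$, and put $K_i:=\pi_i(\bar U\wedge X)$ and $L_i:=\pi_i(\bar M\wedge X)$. Then (\ref{diag}) gives an exact sequence
$$L_{i+1}\xra\partial K_i\xra\varphi K_i\xra jL_i.$$
Here $K_i$ is a finitely generated $\Z_2$-module on which $\varphi$ is topologically nilpotent, since this holds for both $\pi_*(U\wedge X)$ and $H_*(X;\Z_2)$.

Let $i\le4k+2$. By (\ref{mod2}) we can identify $L_i$ with the subgroup of positive filtration in $\pi_i(M\wedge X)$. In lemma \ref{lead} we may take $y=by'$, where $y'$ is a lift of $w$. Then $t_sy=b(t_sy')$, and $t_sy'$ comes from $L_{i+1}$. Applying the lemma repeatedly, we see that every element of $L_i$ annihilated by $b$ is in $j\partial L_{i+1}$.

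In particular $jK_i\subset j\partial L_{i+1}$, that is, $K_i=\partial L_{i+1}+\varphi K_i$. Hence $\varphi K_i=\varphi^2K_i$, and so $\varphi K_i=0$. This means that the composition
$$K_i\to\pi_i(U\wedge X)\to\pi_i(M\wedge X)$$
is injective, which proves the second statement. The first arrow is then injective as well, so $\pi_{i+1}(U\wedge X)\to H_{i+1}(X;\Z_2)$ is onto. This is condition (b) of definition \ref{sys}, and (a) is proposition \ref{coh}.
\end{prf}

\section{Maps to the sphere}

Let $Q=S^0\cup_\eta e^2\cup_2e^3$ be the $3$-skeleton of a minimal cell structure on $H\Z_2$. Its cohomology has the basis $1,\Sq^2,\Sq^3$. The quotient $H\Z_2/Q$ is $3$-connected with $\pi_4=\Z/2$, and its bottom class pulls back to $\Sq^4$. Therefore an oriented spectrum of dimension $4$ has a degree-$1$ map to $Q$ whenever $\Sq^4u=0$.

\begin{prop}\label{trans}
There is a map $U_k\to Q^{\wedge k}$ of degree $k!$.
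\end{prop}

\begin{prf}
For a connected space $Z$ with a virtual bundle $\xi$ of rank $0$ put
$$O(Z):=T(\xi\ominus\det\xi\oplus\varepsilon^1),$$
where $\varepsilon^1$ is the trivial line bundle. This is an oriented spectrum. On $\Cf_r$ we use the bundle $\rho_r$, and on products we use the sum of the bundles.

\begin{sclaim}
There is a degree-$1$ map $O(\Cf_4\times\Cf_2)\to Q$.
\end{sclaim}

\begin{sprf}
The source has dimension $4$, so we need the fourth Stiefel--Whitney class of its bundle to vanish. Put $w_i:=w_i(\rho_4)$ and $a:=w_1(\rho_2)$. The Wall structures give $w_1^2=a^2=0$, so the total class is
$$(1+w_1+w_2+w_3)(1+a)(1+w_1+a)^{-1}=(1+w_1+w_2+w_3)(1+w_1+w_1a).$$
As $H^4(\Cf_4)=0$, its part of degree $4$ is $w_1w_2a$. The Thom isomorphism takes $w_1w_2$ to the value of $\Sq^2\Sq^1$ on the Thom class of $M_4$. This is zero, because $\Sq^2\Sq^1$ is the antipode of $\Sq^3$ and $H^*M_4=G(4)$.
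\end{sprf}

\begin{sclaim}
If $\xi$ has a Wall structure, then there is a degree-$1$ map $O(\Cf_4\times Z)\to Q\wedge O(Z)$.
\end{sclaim}

\begin{sprf}
The space $\Cf_2$ is a circle up to homotopy, and $\rho_2\oplus\varepsilon^1$ is the Möbius bundle. So the Wall structure is a map $w\colon Z\to\Cf_2$ with $w^*\rho_2=\det\xi\ominus\varepsilon^1$. The map $(c,z)\mapsto((c,w(z)),z)$ therefore pulls back the bundle defining $O(\Cf_4\times\Cf_2)\wedge O(Z)$ to the bundle defining $O(\Cf_4\times Z)$. Compose the induced map of Thom spectra with the map of the previous claim.
\end{sprf}

Since $O(\Cf_2)=S^1_+$ projects to $\Sph$, induction gives a map $O(\Cf_4^k\times\Cf_2)\to Q^{\wedge k}$ of degree $1$.

Let $\Cf'$ be the space of configurations in $\Cf_{4k+2}$ divided into $k$ numbered quadruples and one pair. This is a connected covering of $\Cf_{4k+2}$ with $d:=(4k+2)!/(2\cdot24^k)$ sheets. It also maps to $\Cf_4^k\times\Cf_2$, and the two maps induce the same bundle. We obtain
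$$U_k\to W_{4k+2}\to O(\Cf_{4k+2})\to O(\Cf')\to O(\Cf_4^k\times\Cf_2)\to Q^{\wedge k}.$$
The second arrow exists since $\det\rho_{4k+2}$ is trivial over $\Phi_{4k+2}$. The third one is the transfer, of degree $d$, and all others have degree $1$. Finally $\nu_2((4k+2)!)=3k+1+\nu_2(k!)$, so $d$ is $k!$ times a unit of $\Z_2$.
\end{prf}

The next lemma is the source of the periodicity modulo $8$ in theorem \ref{t1}.

\begin{lemma}\label{qq}
Both $Q$ and $Q\wedge Q$ have maps of degree $4$ to $\Sph$.
\end{lemma}

\begin{prf}
Let $P=S^0\cup_2e^1$. Then $\Sigma^3DQ=P\cup_{\tilde\eta}e^3$, where $\tilde\eta\in\pi_2(P)$ projects to $\eta$ on the $1$-cell. The $2$-primary stable stems in degrees $1,\ldots,5$ are $\Z/2,\Z/2,\Z/8,0,0$, and $\eta^3\ne0$. It follows that $\pi_2(P)$ has order $4$, that $\tilde\eta\eta\ne0$, that $\pi_4(P)=\Z/2$ is generated by $\tilde\eta\eta^2$, and that $\pi_5(P)=0$.

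The exact sequence of the attaching map now shows two things. There is a map $S^0\to DQ$ of degree $4$ on the top cell, and $\pi_1(DQ)=\pi_2(DQ)=0$. The dual of this map is a map $Q\to\Sph$ of degree $4$. By the vanishing of the two groups, $S^0\to DQ$ extends over the $2$-cell and the $3$-cell of $Q$. The adjoint of the extension $Q\to DQ$ is a map $Q\wedge Q\to\Sph$ of degree $4$.
\end{prf}

\begin{crly}\label{two}
There is a map $U_k\to\Sph$ whose degree is $(2k)!$ if $k$ is even and $2\cdot(2k)!$ if $k$ is odd.
\end{crly}

\begin{prf}
Grouping the factors in pairs gives a map $Q^{\wedge k}\to\Sph$ of degree $2^k$ or $2^{k+1}$ respectively. Compose it with the map in proposition \ref{trans}, and note that $(2k)!/(2^kk!)$ is odd.
\end{prf}

For $k=\lfloor n/4\rfloor$ we have $\nu_2((2k)!)=\nu_2(\lfloor n/2\rfloor!)$. So by remark \ref{plan} and theorem \ref{lift} the $2$-primary upper bound in theorem \ref{t1} is proved, except when $n=4k$ with $k$ odd. In that case we still have to gain a factor $2$.

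\section{The dimensions $n\equiv4~(8)$}

Fix an odd number $k$.

\begin{lemma}\label{ker}
For any space $X$ the following hold.
\begin{enumerate}
\item Every class of order $2$ in $H_{4k}(X;\Z_2)$ lifts to $U_{k-1}$.
\item The kernel of $\pi_{4k}(U_k\wedge X)\to H_{4k}(X;\Z_2)$ is contained in the image of $\pi_{4k}(U_{k-1}\wedge X)$.
\end{enumerate}
\end{lemma}

\begin{prf}
A class of order $2$ is $\tilde\beta w$ for some $w\in H_{4k+1}(X)$, and $w$ is the image of the top class under a map $\Sigma T(4k)\simeq T(4k+1)\to X$. The integral Bockstein of the top class of $T(4k)$ has dimension $4k-1$. It lifts to $U_{k-1}$ because $T(4k)$ is spacelike. Suspending this lift and mapping it to $X$ proves 1.

Let $g\ne0$ be in the kernel in 2, and let $x$ be its image in $\pi_{4k}(M_{4k+2}\wedge X)$. By theorem \ref{lift} we have $x\ne0$. Further, $bx=0$ and $x$ has Adams filtration $s\ge1$. Take $w\in H_{4k+1}(X_s)$ from lemma \ref{lead}, and use 1 to lift $\tilde\beta w$ to an element $y\in\pi_{4k}(U_{k-1}\wedge X_s)$. The homology class of $t_sy$ is $\tilde\beta t_sw$, which is zero since $t_s$ is zero in mod $2$ homology. Subtracting the image of $t_sy$ from $g$, we get an element of the kernel for which the filtration is greater than $s$. After finitely many such steps we reach $0$.
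\end{prf}

\begin{lemma}\label{nat}
Let $i\ge1$ and let $\omega\colon H_{4k}(X;\Z)\to H_i(X)$ be a homomorphism which is natural in the space $X$ and vanishes on all $z$ with $4z=0$. Then $\omega=0$.
\end{lemma}

\begin{prf}
Let $K:=K(\Z/2,i)$, with fundamental class $c$ and multiplication $\mu$. Choose $v\in H^{4k}(K)$ such that $\langle v,z\rangle=\langle c,\omega z\rangle$ for all $z\in H_{4k}(K;\Z)$. By naturality it is enough to show that these numbers are zero.

The group $H_{4k}(K;\Z)$ is finite, and $v$ vanishes on its cyclic summands of order $2$ and $4$. Hence $v$ is the reduction of a class modulo $8$, so it survives to the page $E_3$ of the Bockstein spectral sequence. As $\mu^*c=c\otimes1+1\otimes c$, the naturality of $\omega$ implies that
$$\mu^*v-v\otimes1-1\otimes v$$
vanishes on $H_{4k}(K\times K;\Z)$. Such a class lies in the $\Ext$ term of the universal coefficient sequence, so it is the reduction of an integer class.

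Suppose that $v$ supports a non-zero differential $\beta_r$, where $r\ge3$. By the above, $\beta_rv$ is a primitive element of the Hopf algebra $E_r$. Its degree $4k+1$ is odd, so it is indecomposable. But by Browder's computation \cite[section 5]{bro}, for $r\ge2$ the algebra $E_r$ is generated by the $2^{r-1}$'th powers of certain even-dimensional classes and by the images of these powers under $\beta_r$. For $r\ge3$ these generators have degrees $0$ and $1$ modulo $8$, whereas $4k+1\equiv5~(8)$. This is a contradiction.

Thus $v$ is the reduction of an integer class, and such a class vanishes on the finite group $H_{4k}(K;\Z)$.
\end{prf}

\begin{prop}\label{gain}
For any space $X$ and any $z\in H_{4k}(X;\Z)$ the class $2z$ lifts to $U_{k-1}$.
\end{prop}

\begin{prf}
Put $H:=H_*(\Omega^\infty\Sigma^\infty X)$. Proposition \ref{cof} and theorem \ref{bg}(iii) give a natural exact sequence
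$$\pi_{4k}(U_{k-1}\wedge X)\to\pi_{4k}(U_k\wedge X)\to\DD_{2k}H.$$
Lift $z$ to $U_k$ and let $o(z)\in\DD_{2k}H$ be the image of the lift. By lemma \ref{ker} this does not depend on the lift, and it is zero if $2z=0$. So $o$ is a natural homomorphism, and we have to prove $2o=0$.

The algebra $H$ is polynomial on admissible Dyer--Lashof operations applied to a basis of the reduced homology of $X$; see \cite{clm}. Hence $F\colon\DD_kH\to\DD_{2k}H$ is injective. Moreover $\DD_kH$, being the space of indecomposables of degree $k$, is naturally a finite direct sum of groups $H_i(X)$ with $i\ge1$.

We have $FVo(z)=o(2z)$, so $Vo(z)=0$ whenever $4z=0$. Lemma \ref{nat} shows that all components of $Vo$ are zero. Therefore $2o=FVo=0$.
\end{prf}

Since $k-1$ is even, proposition \ref{gain} and corollary \ref{two} give
$$\nu_2(\kappa(4k))\le1+\nu_2((2k-2)!)=\nu_2((2k)!).$$
Together with corollaries \ref{odd} and \ref{two}, this proves that $\kappa(n)$ divides the number in theorem \ref{t1} for all $n$.

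\part{Sharpness and consequences}\label{p3}

From now on nothing is completed.

\section{The lower bound}

By suspension $\kappa(n)$ divides $\kappa(n+1)$. If $M^{2m}$ is a closed stably parallelisable manifold and $x\in H^2(M;\Z)$, then $\langle e^x,[M]\rangle$ is an integer by Bott's integrality theorem. Applied to the fundamental class of $\CP^m$, this gives the classical fact that $\lfloor n/2\rfloor!$ divides $\kappa(n)$.

For the extra factor $2$ we use a stage of the rank filtration (cf. \cite{mil}) of the Lagrangian Grassmannian.

\begin{prop}\label{low}
If $n=2m+1\equiv5~(8)$, then $2\cdot m!$ divides $\kappa(n)$.
\end{prop}

\begin{prf}
Let $\Lambda\subset\mathrm U$ be the space of symmetric matrices in the stable unitary group. The map $A\mapsto AA^T$ identifies $\mathrm U/\mathrm O$ with $\Lambda$. Let $x\in H^n(\mathrm U;\Z)$ be the primitive generator. Its value on a generator of $\pi_n(\mathrm U)$ is $\pm m!$. Its restriction to $\mathrm U(m+1)$ is induced from the generator of $H^n(S^n;\Z)$ by the first column $A\mapsto Ae_1$.

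\begin{sclaim}
For all $y\in\pi_n^s(\Lambda)$ the number $\langle x,h(y)\rangle$ is divisible by $2\cdot m!$.
\end{sclaim}

\begin{sprf}
By Bott periodicity $\Lambda$ with the block sum is $\Omega^\infty E$ for a spectrum $E$. The class $x|_\Lambda$ is primitive, so rationally it is induced by the evaluation map $\Sigma^\infty\Lambda\to E$. Hence $\langle x,h(y)\rangle$ is the value of $x$ on the image of $y$ in $\pi_n(E)=\pi_n(\Lambda)$. As $\pi_{n-1}(\mathrm O)=0$, this image comes from $\pi_n(\mathrm U)$. Finally, the self-map $A\mapsto AA^T$ acts on $\pi_n(\mathrm U)\cong\Z$ by $1\pm1$, which is even.
\end{sprf}

\begin{sclaim}
There is a class $z\in H_n(\Lambda;\Z)$ with $\langle x,z\rangle=\pm1$.
\end{sclaim}

\begin{sprf}
Let $Z_i$ be the compact semialgebraic set of symmetric matrices $A\in\mathrm U(m+1)$ with $\rk(A-1)\le i$. A symmetric unitary matrix has a real orthonormal eigenbasis. So $\dim Z_1=m+1\le n-2$, and a point of $Z_2\setminus Z_1$ is a plane $L\subset\R^{m+1}$ together with a symmetric unitary operator on $L\otimes\CC$ that does not have the eigenvalue $1$.

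The Cayley transform identifies $Z_2\setminus Z_1$ with the total space of $\mathrm{Sym}^2\gamma$, where $\gamma$ is the tautological bundle over the Grassmannian of planes in $\R^{m+1}$. This is an $n$-manifold with first Stiefel--Whitney class $(m+1)w_1(\gamma)+w_1(\gamma)$, which is zero as $m$ is even. Hence $Z_2$ has an integral fundamental class $z$, and $\langle x,z\rangle$ is the degree of the first column map $Z_2\to S^n$.

For $v$ in an open dense subset of $S^n$ the real and imaginary parts of $v-e_1$ are independent. If $A\in Z_2$ satisfies $Ae_1=v$, then its plane $L$ must be their span. The orthogonal projections of $e_1$ and $v$ to $L\otimes\CC$ have the same non-zero length. Choose an orthonormal basis of $L$ whose first vector is parallel to the projection of $e_1$. Then $Ae_1=v$ says exactly that the first column of $A|_{L\otimes\CC}$ is a prescribed unit vector $(a,c)$, and here $c\ne0$. There is a unique such symmetric unitary matrix, namely
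$$\begin{pmatrix}a&c\\c&-\bar ac/\bar c\end{pmatrix}.$$
So a generic point has one preimage, and the degree is $\pm1$.
\end{sprf}

By the two claims, the order of $z$ in the cokernel of $h$ is divisible by $2\cdot m!$.
\end{prf}

For the same $m$, the numbers $\kappa(2m+2)$ and $\kappa(2m+3)$ are divisible by both $2\cdot m!$ and $(m+1)!$. Since $m+1$ is odd, they are divisible by $2\cdot(m+1)!$. The proof of theorem \ref{t1} is now complete.

\section{Infinite loop spaces}

\noindent\textbf{Proof of theorem \ref{t2}.\enspace}
Let $Y$ be a connected infinite loop space and let $\alpha\in\pi_n(Y)$ be zero in homology. Then $Y\cup_\alpha e^{n+1}$ has a homology class which projects to the generator of $H_{n+1}(S^{n+1};\Z)$. The $\kappa(n+1)$-fold multiple of this class is in the image of $h$, so $\kappa(n+1)\alpha$ is zero in $\pi_n^s(Y)$. For an infinite loop space the map $\pi_n(Y)\to\pi_n^s(Y)$ is split injective, hence $\kappa(n+1)\alpha=0$.

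Conversely, suppose that a number $N$ annihilates all these kernels. Let $X$ be a connected CW complex with $n$-skeleton $X'$ and let $z\in H_{n+1}(X;\Z)$. The image of $z$ in $H_{n+1}(X,X';\Z)$ is represented by a map $(D^{n+1},S^n)\to(X,X')$, whose boundary $f\colon S^n\to X'$ is zero in homology. Applying the assumption to $Y=\Omega^\infty\Sigma^\infty X'$, we get that $Nf$ is stably null-homotopic. So $N$ times the relative class comes from an element $y\in\pi_{n+1}^s(X)$. Since $H_{n+1}(X;\Z)\to H_{n+1}(X,X';\Z)$ is injective, we have $h(y)=Nz$. Therefore $\kappa(n+1)$ divides $N$.~$\square$\medskip

Taking $Y=BGL(R)^+$ we obtain the following.

\begin{crly}
For any ring $R$ and $n\ge1$ the kernel of the Hurewicz homomorphism $K_n(R)\to H_n(GL(R);\Z)$ is annihilated by $2\cdot\lceil n/2\rceil!$. The factor $2$ can be omitted unless $n\equiv4,5,6~(8)$.
\end{crly}

\begin{thebibliography}{99}\small
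\bibitem{arl} D. Arlettaz, \textit{The exponent of the homotopy groups of Moore spectra and the stable Hurewicz homomorphism}, Canad. J. Math. 48 (1996).
\bibitem{ati} M. F. Atiyah, \textit{Bordism and cobordism}, Proc. Cambridge Philos. Soc. 57 (1961).
\bibitem{bei} A. Beilinson, \textit{Relative continuous $K$-theory and cyclic homology}, Münster J. Math. 7 (2014).
\bibitem{bro} W. Browder, \textit{Torsion in $H$-spaces}, Ann. of Math. 74 (1961).
\bibitem{bg} E. H. Brown, S. Gitler, \textit{A spectrum whose cohomology is a certain cyclic module over the Steenrod algebra}, Topology 12 (1973).
\bibitem{bp} E. H. Brown, F. P. Peterson, \textit{On the stable decomposition of $\Omega^2S^{r+2}$}, Trans. Amer. Math. Soc. 243 (1978).
\bibitem{cdgm} F. R. Cohen, D. M. Davis, P. G. Goerss, M. E. Mahowald, \textit{Integral Brown--Gitler spectra}, Proc. Amer. Math. Soc. 103 (1988).
\bibitem{clm} F. R. Cohen, T. J. Lada, J. P. May, \textit{The homology of iterated loop spaces}, Lecture Notes in Math. 533, Springer, 1976.
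\bibitem{cs} A. Csépai, \textit{Analogues of the Atiyah--Wall exact sequences for cobordism groups of singular maps}, arXiv:2201.09014.
\bibitem{gjm} P. G. Goerss, J. D. S. Jones, M. E. Mahowald, \textit{Some generalized Brown--Gitler spectra}, Trans. Amer. Math. Soc. 294 (1986).
\bibitem{glm} P. Goerss, J. Lannes, F. Morel, \textit{Hopf algebras, Witt vectors, and Brown--Gitler spectra}, Algebraic topology (Oaxtepec, 1991), Contemp. Math. 146 (1993).
\bibitem{hk} D. J. Hunter, N. J. Kuhn, \textit{Characterizations of spectra with $\mathcal U$-injective cohomology which satisfy the Brown--Gitler property}, Trans. Amer. Math. Soc. 352 (2000).
\bibitem{kuhn} N. J. Kuhn, \textit{New relationships among loopspaces, symmetric products, and Eilenberg MacLane spaces}, Cohomological methods in homotopy theory (Bellaterra, 1998), Progr. Math. 196 (2001).
\bibitem{lz} J. Lannes, S. Zarati, \textit{Sur les foncteurs dérivés de la déstabilisation}, Math. Z. 194 (1987).
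\bibitem{mat} A. Mathew, \textit{Torsion exponents in stable homotopy and the Hurewicz homomorphism}, Algebr. Geom. Topol. 16 (2016).
\bibitem{mil} H. Miller, \textit{Stable splittings of Stiefel manifolds}, Topology 24 (1985).
\bibitem{roz} V. Rozhdestvenskii, \textit{A lower bound in the problem of realization of cycles}, arXiv:2303.10240.
\bibitem{serre} J.-P. Serre, \textit{Groupes d'homotopie et classes de groupes abéliens}, Ann. of Math. 58 (1953).
\bibitem{shi} D. H. Shimamoto, \textit{An integral version of the Brown--Gitler spectrum}, Trans. Amer. Math. Soc. 283 (1984).
\bibitem{wall} C. T. C. Wall, \textit{Determination of the cobordism ring}, Ann. of Math. 72 (1960).
\end{thebibliography}

\end{document}
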